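\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unimodular partition functions]{Unimodular partition functions and the
Brunn--Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vector partition function of a totally unimodular matrix can
violate the Brunn--Minkowski inequality for three points, by a factor
exponential in the rank. This answers a question of Leake and Mohammadi Yekta,
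the unimodular form of a question of Barvinok. We also prove the inequality up
to a factor depending on the rank only. For a fixed number of points this
factor is exponential too.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an integer matrix with $r$ rows. Its partition function $K_M(b)$
counts the nonnegative integer solutions of $Mx=b$. The classical
Brunn--Minkowski inequality for volumes suggests the lattice point inequality
\begin{equation}\label{E:BM}
K_M(b)\ \geq\ \prod_{i=1}^pK_M(b_i)^{\alpha_i}
\end{equation}
for any convex combination $b=\sum\alpha_ib_i$ of integer vectors which is an
integer vector itself. For $m\times n$ contingency tables with the sum of
entries $N$, A.~Barvinok~\cite[Corollary~2.2]{ba07} proved~\eqref{E:BM} up to a
factor $(\kappa N/a)^{(a-1)/2}$, where $a=\min(m,n)$ and $\kappa$ is an absolute
constant. He asked whether this factor can be dropped. J.~Leake and
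M.~Mohammadi Yekta~\cite[Theorem~1.4]{lm26} proved that the partition function
of any unimodular matrix is log-concave along lines, which is the case $p=2$
of~\eqref{E:BM}. They asked~\cite[Question~1.6]{lm26} whether~\eqref{E:BM} holds
for all unimodular matrices and all $p$. One cannot argue by induction on $p$,
since the intermediate convex combinations leave the lattice.

We show that the answer is negative already for $p=3$ and equal weights
(Theorem~\ref{T:main}). Our matrix describes the collections of $n$ tables of
size $3\times3$ having the same top row. It is totally unimodular, and its
partition function takes the values $1,\,3^n,\,3^n$ at the vertices of a lattice
triangle, and the value $3\cdot2^n$ at the centroid. Thus~\eqref{E:BM} fails for
large $n$ because $9>8$. Failures of log-concavity were known in two related
settings: for Littlewood--Richardson coefficients, where it fails even along
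lines~\cite{cdw07}, and for mixed volumes, where it holds along the root
directions but fails for three points~\cite{bu12}.

Our example is as bad as possible, apart from the base of the exponential.
Namely, we prove~\eqref{E:BM} for all totally unimodular matrices up to a factor
$\big(e+e\sqrt{2+\log_2p}\,\big)^r$, and one may always assume $p\leq r+1$
(Theorem~\ref{T:upper}). For contingency tables this gives a correction factor
which, unlike Barvinok's, does not grow with the margins.

We do not settle Barvinok's original question about a single table. We do show
that the coefficientwise inequality behind the case $p=2$ has no analogue for
$p=3$, even for a single table (Proposition~\ref{P:cube}).

\section{Partition functions}

\subsection{Totally unimodular matrices}\label{SS:tu}
An integer $r\times l$ matrix $M$ is {\em totally unimodular} if all its minors
belong to $\{0,\pm1\}$. If its rank is $r$, such a matrix is in particular
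unimodular. We denote by $\be_1,\ldots,\be_r$ the standard basis of $\BZ^r$.
Appending a column $\pm\be_j$ clearly preserves total unimodularity. A {\em box}
is a subset of $\BZ^l$ which is a product of finite intervals of integers.
We will use two classical results, see~\cite[Theorem~19.3]{sc86}.

(a) (Hoffman--Kruskal) Let $M$ be totally unimodular, let $B$ be a box, and let
$c\in\BZ^r$. If $Mx=c$ has a solution in the convex hull of $B$, then it has a
solution in $B$.

(b) (Ghouila-Houri) $M$ is totally unimodular if and only if for any set of its
columns one can choose signs so that all the entries of the signed sum of these
columns belong to $\{0,\pm1\}$.

\subsection{Weights}\label{SS:weights}
By a {\em weight} we mean a function $w\colon\BZ\to\BR_{\geq0}$ whose support
is a nonempty finite interval, such that $w(k)^2\geq w(k-1)w(k+1)$ for all $k$.
Given a totally unimodular $M$ and weights $\bw=(w_1,\ldots,w_l)$, we set
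$$K_{M,\bw}(c):=\sum_{x\in\BZ^l,\ Mx=c}\ \prod_{j=1}^lw_j(x_j),\qquad
c\in\BZ^r.$$
By~\ref{SS:tu}(a), the support of $K_{M,\bw}$ is the set of all lattice points
of a convex polytope.

On any finite set where $K_M$ is finite, it coincides with $K_{M,\bw}$ if each
$w_j$ is the indicator function of a long enough interval $\{0,\ldots,L\}$. So
all the inequalities proved below for $K_{M,\bw}$ apply to $K_M$ as well.

\subsection{Lines}
The next proposition is a weighted form of the theorem of Leake and Mohammadi
Yekta~\cite[Theorems~1.4 and~3.1]{lm26}. We include a proof of the version we
need.

\begin{Prop}\label{P:line}
Let $M$ be totally unimodular, and $K=K_{M,\bw}$. Then
$K(c+d)K(c-d)\leq K(c)^2$ for any $c,d\in\BZ^r$.
\end{Prop}

\begin{proof}
For a box $B$ we set $N_B(a):=\#\{x\in B:Mx=a\}$. We claim that
\begin{equation}\label{E:box}
N_B(c+d)\leq N_B(c)\quad\text{if $B=s-B$ for some $s\in\BZ^l$ with $Ms=2c$.}
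\end{equation}
We use induction on $\#B$, the empty box being trivial. If $B$ is nonempty, its
convex hull contains $s/2$, so $N_B(c)\geq1$ by~\ref{SS:tu}(a). For a nonzero
$u\in\BZ^l$ with $Mu=0$, the box $B_u:=B\cap(B-u)$ is smaller than $B$. Moreover,
$B_u=(s-u)-B_u$ and $M(s-u)=2c$, so the induction hypothesis applies to $B_u$.
Sorting the ordered pairs of distinct solutions by their difference, we get
$$N_B(a)^2-N_B(a)=\sum_{u\neq0,\ Mu=0}N_{B_u}(a)\qquad\text{for any }a\in\BZ^r.$$
Hence $N_B(c+d)^2-N_B(c+d)\leq N_B(c)^2-N_B(c)$. Since $t^2-t$ is strictly
increasing for $t\geq1$, this proves~\eqref{E:box}.

Now we write
$$K(c+d)K(c-d)=\sum_{Ms=2c}\ \sum_{Mx=c+d}\ \prod_{j=1}^lw_j(x_j)w_j(s_j-x_j).$$
The function $k\mapsto w_j(k)w_j(s_j-k)$ is either zero or a weight symmetric
about $s_j/2$. Therefore it is a nonnegative combination of indicator functions
of intervals symmetric about $s_j/2$. So the inner sum is a combination of the
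numbers $N_B(c+d)$ with $B=s-B$, whose coefficients are nonnegative and
independent of $d$. By~\eqref{E:box} it is maximal for $d=0$.
\end{proof}

\section{Tables with a common row}

In this section we disprove~\eqref{E:BM}.

\begin{Thm}\label{T:main}
For any $n\geq1$ there exist a totally unimodular $(4n+1)\times(6n+3)$ matrix
$M_n$ of rank $4n+1$ and integer vectors $b,b_1,b_2,b_3$ such that
$b=\frac13(b_1+b_2+b_3)$ and
$$K_{M_n}(b_1)=1,\qquad K_{M_n}(b_2)=K_{M_n}(b_3)=3^n,\qquad
K_{M_n}(b)=3\cdot2^n.$$
In particular, $K_{M_n}(b)^3<K_{M_n}(b_1)K_{M_n}(b_2)K_{M_n}(b_3)$ for $n\geq28$.
\end{Thm}

We construct $M_n$ in~\ref{SS:matrix}, and count the solutions in~\ref{SS:count}.

\subsection{The matrix}\label{SS:matrix}
We consider $6n+3$ variables $y_j,\,x^k_j,\,z^k_j$, where $1\leq j\leq3$ and
$1\leq k\leq n$. We arrange them into $n$ tables
$$X^k=\begin{pmatrix}y_1&y_2&y_3\\ x^k_1&x^k_2&x^k_3\\ z^k_1&z^k_2&z^k_3
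\end{pmatrix}.$$
Let $\rho=(\rho_1,\rho_2,\rho_3)\in\BN^3$ satisfy $\rho_1+\rho_2+\rho_3=3$.
We require each $X^k$ to have the row sums $\rho$ and the column sums $(1,1,1)$.
This is equivalent to the following $4n+1$ equations, where $1\leq k\leq n$:
\begin{equation}\label{E:system}
\begin{aligned}
y_1+y_2+y_3&=\rho_1,\\
x^k_1+x^k_2+x^k_3&=\rho_2,\\
y_1+x^k_1+z^k_1&=1,\\
y_2+x^k_2+z^k_2&=1,\\
y_1+y_2+x^k_1+x^k_2-z^k_3&=\rho_1+\rho_2-1.
\end{aligned}
\end{equation}
Indeed, given the first two equations, the last one says that the third column of
$X^k$ has sum $1$. The third row then has sum $\rho_3$ automatically. We define
$M_n$ as the matrix of the system~\eqref{E:system}, and we denote the right hand
side by $b(\rho)$. Note that $b(\rho)$ is an affine function of $\rho$.

In matroid terms, we have glued $n$ copies of the bond matroid of the complete
bipartite graph $K_{3,3}$ along a common triangle. Such gluing is known to
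preserve regularity, see~\cite{br75} and the $3$-sums of~\cite{se80}. In our case
this is easy to check by hand.

\begin{Lem}\label{L:tu}
The matrix $M_n$ is totally unimodular of rank $4n+1$.
\end{Lem}

\begin{proof}
Up to signs, the columns of the variables $y_3,x^k_3,z^k_1,z^k_2,z^k_3$ form the
standard basis of $\BZ^{4n+1}$. So the rank is $4n+1$, and it remains to apply the
criterion~\ref{SS:tu}(b) to the matrix formed by the columns of
$y_1,y_2,x^k_1,x^k_2$. The combination of these columns with coefficients
$s,t,u_k,v_k$ has the entries
$$s+t,\qquad u_k+v_k,\qquad s+u_k,\qquad t+v_k,\qquad s+t+u_k+v_k.$$
A set of columns prescribes which coefficients vanish, and we have to choose
signs for the others. We first take $s,v_k\in\{0,1\}$ and $t,u_k\in\{0,-1\}$.
Then the first four expressions belong to $\{0,\pm1\}$. So does the fifth one,
unless $(s,t,u_k,v_k)$ is $(1,0,0,1)$ or $(0,-1,-1,0)$. For each such $k$ we
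replace this quadruple by $(1,0,0,-1)$ or $(0,-1,1,0)$ respectively. This leaves
$s,t$ unchanged, and now all five expressions belong to $\{0,\pm1\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:count}
In a nonnegative integer solution, each column of $X^k$ has one entry equal to
$1$ and two zeros. There are $\binom3{\rho_1}$ choices of the common top row.
Each of them extends to $X^k$ in $\binom{3-\rho_1}{\rho_2}$ ways, independently
for different $k$. Hence
$$K_{M_n}\big(b(\rho)\big)=\binom3{\rho_1}\binom{3-\rho_1}{\rho_2}^n.$$
We take
$$b_1=b(3,0,0),\qquad b_2=b(0,2,1),\qquad b_3=b(0,1,2),\qquad b=b(1,1,1).$$
Then $b_1+b_2+b_3=3b$, and the four values are $1,\ 3^n,\ 3^n,\ 3\cdot2^n$. Thus
$$\frac{K_{M_n}(b_1)K_{M_n}(b_2)K_{M_n}(b_3)}{K_{M_n}(b)^3}
=\frac1{27}\Big(\frac98\Big)^n.$$
This ratio increases with $n$. For $n=28$ it equals $3^{53}/2^{84}>1$. \qed

\begin{Rem}
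Our three vectors $\rho$ are the halves of the exponents of the positive terms of
the Motzkin form $x^6+y^4z^2+y^2z^4-3x^2y^2z^2$. This triangle is the standard
example of a convex combination which cannot be obtained from lattice midpoints,
see~\cite{re89}. Some parity obstruction is necessary. If $b_1+b_2+b_3=3b$ and
$c=\frac12(b_2+b_3)$ is an integer vector, then $b=\frac13b_1+\frac23c$, and the
log-concavity along lines gives
$K_M(b)^3\geq K_M(b_1)K_M(c)^2\geq K_M(b_1)K_M(b_2)K_M(b_3)$.
\end{Rem}

\section{The correction factor}

We now bound the failure of~\eqref{E:BM} from above. We set
$\gamma(q):=e\big(1+\sqrt{2+\log_2q}\,\big)$.

\begin{Thm}\label{T:upper}
Let $M$ be a totally unimodular matrix with $r$ rows, and $K=K_{M,\bw}$. Let
$b=\sum_{i=1}^p\alpha_ib_i$ where $b,b_1,\ldots,b_p\in\BZ^r$, all $\alpha_i>0$,
and $\sum\alpha_i=1$. Then
$$\prod_{i=1}^pK(b_i)^{\alpha_i}\ \leq\ \gamma(q)^rK(b),\qquad q=\min(p,r+1).$$
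\end{Thm}

We first approximate the convex combination by iterated lattice midpoints, using
the trees of Knuth and Yao~\cite{ky76}. The errors of approximation are absorbed
by a smoothing of $K$. The smoothing is then removed one coordinate at a time, as
in Gurvits' capacity method~\cite{gu08}. These steps are assembled
in~\ref{SS:upper}.

\subsection{Trees of midpoints}
A {\em tree} will be a finite rooted tree in which every vertex is a leaf or has
exactly two children. We denote by $|v|$ the distance from $v$ to the root, and
by $\Lambda$ the set of leaves. For a probability vector $\beta$ we set
$H(\beta):=-\sum\beta_i\log_2\beta_i$ and
$\sigma(\beta):=\frac12\sqrt{2+H(\beta)}$.

\begin{Lem}\label{L:tree}
Let $b=\sum\beta_ib_i$ be a convex combination with $b,b_i\in\BZ^r$, where all
$\beta_i$ are dyadic rationals. Then there exist a tree, a point $c_v\in\BZ^r$
for each vertex $v$, and an index $i(v)$ for each leaf $v$, such that

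{\normalfont(a)} the point at the root is $b$, and the point at any vertex other
than a leaf is the midpoint of the points at its children;

{\normalfont(b)} $\sum_{v\in\Lambda,\ i(v)=i}2^{-|v|}=\beta_i$ for any $i$;

{\normalfont(c)} $\sum_{v\in\Lambda}2^{-|v|}\,\|b_{i(v)}-c_v\|_1\leq
r\sigma(\beta)$.
\end{Lem}

\begin{proof}
We discard the zero coefficients, and write the finite binary expansions
$\beta_i=\sum_{j\in J_i}2^{-j}$. All these powers of $2$ add up to $1$. Hence
there is a tree whose leaves correspond to the pairs $(i,j)$ with $j\in J_i$, the
leaf $(i,j)$ being at distance $j$ from the root: it is obtained by repeatedly
merging two of the smallest powers. This defines $i(v)$ and gives (b).

Let $m=\min J_i$. Then $m<1-\log_2\beta_i$, and
$$\sum_{j\in J_i}(j-m-1)2^{-j}\leq-2^{-m}+\sum_{k\geq2}(k-1)2^{-m-k}=0.$$
So $\sum_{j\in J_i}j2^{-j}\leq(2-\log_2\beta_i)\beta_i$. Summing over $i$ we get
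the Knuth--Yao bound
\begin{equation}\label{E:depth}
\sum_{v\in\Lambda}2^{-|v|}|v|\leq2+H(\beta).
\end{equation}

We define $a_v\in\BR^r$ by $a_v=b_{i(v)}$ for a leaf, and by
$a_v=\frac12(a_{v'}+a_{v''})$ for a vertex with children $v',v''$. At the root we
obtain $b$. For $v\notin\Lambda$ let $d_v\in\BZ^r$ be a random vector with
expectation $a_{v'}-a_v$, obtained by rounding each coordinate up or down. We
take all these roundings independent. Each of them has variance at most
$\frac14$. Starting with $b$ at the root, we set $c_{v'}=c_v+d_v$ and
$c_{v''}=c_v-d_v$. Then (a) holds for every outcome.

For a leaf $v$, each coordinate of $a_v-c_v$ is a sum of $|v|$ independent random
variables with expectation $0$ and variance at most $\frac14$. So the expectation
of $\|a_v-c_v\|_1$ is at most $\frac r2\sqrt{|v|}$. By~\eqref{E:depth} and the
concavity of the square root, the expectation of the left hand side of (c) is at
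most $r\sigma(\beta)$. Hence (c) holds for some outcome.
\end{proof}

\subsection{Smoothing}\label{SS:smooth}
Let $g$ be a weight with $g(0)>0$, and $|g|:=\sum_kg(k)$. For
$z\in\BR_{>0}^r$ and $0\leq j\leq r$ we set
$$K^z_j(c):=\sum_{\eps_1,\ldots,\eps_j\in\BZ}
K(c+\eps_1\be_1+\ldots+\eps_j\be_j)\prod_{k=1}^jg(\eps_k)z_k^{\eps_k}.$$
This is a weighted partition function of the totally unimodular matrix obtained
from $M$ by appending the columns $-\be_1,\ldots,-\be_j$. It depends on
$z_1,\ldots,z_j$ only, and $K^z_0=K$.

\begin{Lem}\label{L:cap}
If $K(b)>0$, then $\inf_zK^z_r(b)\leq|g|^rK(b)$.
\end{Lem}

\begin{proof}
It is enough to show $\inf_{z_j}K^z_j(b)\leq|g|\,K^z_{j-1}(b)$ for fixed
$z_1,\ldots,z_{j-1}$. Put $f_k:=K^z_{j-1}(b+k\be_j)$, so that
$K^z_j(b)=\sum_kg(k)f_kz_j^k$. We have $f_0>0$. By~\ref{SS:weights} and
Proposition~\ref{P:line}, the sequence $f_k$ is log-concave, and its support is an
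interval. If $f_1>0$, we take $z_j=f_0/f_1$, and then $f_kz_j^k\leq f_0$ for all
$k$. If $f_1=0$, then $f_k=0$ for all $k>0$, and the sum tends to $g(0)f_0$ as
$z_j\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:upper}}\label{SS:upper}
We may assume that all $K(b_i)$ are positive. Then $K(b)>0$ by~\ref{SS:weights}.

First let $b=\sum\beta_ib_i$ be a convex combination with dyadic coefficients. We
take a tree as in Lemma~\ref{L:tree}, and we set $\sigma=\sigma(\beta)$ and
$\eps_v=b_{i(v)}-c_v$ for $v\in\Lambda$. By (a) and (b) we have
$\sum_{v\in\Lambda}2^{-|v|}\eps_v=0$. Let $g(k)=e^{-|k|/\sigma}$ on a finite
interval containing $0$ and all the coordinates of all $\eps_v$, and $g(k)=0$
elsewhere. Then $|g|\leq1+2\sigma$.

We apply Proposition~\ref{P:line} to $K^z_r$ at each vertex other than a leaf.
Then we keep only the term $\eps=\eps_v$ in the sum defining $K^z_r(c_v)$. The
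powers of $z$ cancel out, and we obtain for any $z$
\begin{align*}
\log K^z_r(b)&\geq\sum_{v\in\Lambda}2^{-|v|}\log K^z_r(c_v)\\
&\geq\sum_{v\in\Lambda}2^{-|v|}\Big(\log K(b_{i(v)})-\frac{\|\eps_v\|_1}{\sigma}
\Big)\ \geq\ \sum_i\beta_i\log K(b_i)-r.
\end{align*}
Now Lemma~\ref{L:cap} gives
\begin{equation}\label{E:dyadic}
\prod_iK(b_i)^{\beta_i}\leq e^r\Big(1+\sqrt{2+H(\beta)}\Big)^rK(b).
\end{equation}

In general, the probability vectors $\alpha$ with $\sum\alpha_ib_i=b$ form a
rational polytope, and $\sum\alpha_i\log K(b_i)$ attains its maximum at a vertex.
So we may assume that $\alpha$ is rational with at most $q$ nonzero coordinates.
Then $H(\alpha)\leq\log_2q$. Let $N$ be a common denominator of the $\alpha_i$,
and $\theta_k:=2^{-k}N\lfloor2^k/N\rfloor$. We add the point $b_0:=b$, and
apply~\eqref{E:dyadic} to the dyadic coefficients $\beta_0=1-\theta_k$ and
$\beta_i=\theta_k\alpha_i$ for $i\geq1$. As $k\to\infty$, we have $\theta_k\to1$
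and $H(\beta)\to H(\alpha)$, and the theorem follows. \qed

\medskip

Let $\Delta(r,p)$ be the smallest constant such that
$\prod K_M(b_i)^{\alpha_i}\leq\Delta(r,p)K_M(b)$ for all totally unimodular $M$
with at most $r$ rows and finite $K_M$, and for all integer convex combinations
$b$ of at most $p$ integer points. Theorems~\ref{T:main} and~\ref{T:upper} imply

\begin{Cor}
For any fixed $p\geq3$ we have $\log\Delta(r,p)=\Theta(r)$ as $r\to\infty$.
Uniformly in $p$ we have $\log\Delta(r,p)=O(r\log\log r)$. \qed
\end{Cor}

\section{Contingency tables}

Let $W=(w_{jk})$ be a nonnegative $m\times n$ matrix. Following~\cite{ba07}, we
set $T(R,C;W):=\sum\prod w_{jk}^{d_{jk}}$, the sum over the nonnegative integer
matrices $(d_{jk})$ with the row sums $R$ and the column sums $C$. The incidence
matrix of a bipartite graph is totally unimodular. If $R$ and $C$ have the same
sum, one of its rows is redundant. So Theorem~\ref{T:upper} with truncated
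geometric weights gives

\begin{Cor}
If $(R,C)=\sum_{i=1}^p\alpha_i(R_i,C_i)$ is a convex combination, and all these
margins are integer, then
$$\prod_{i=1}^pT(R_i,C_i;W)^{\alpha_i}\leq\gamma(q)^{m+n-1}\,T(R,C;W),\qquad
q=\min(p,m+n).$$
\end{Cor}

We do not know whether the factor can be replaced by $1$ here. Viewing the
$w_{jk}$ as variables, one has the midpoint inequality for $T$ coefficient by
coefficient, see~\cite[Theorem~3.1]{lm26} or~\eqref{E:box}. The counts
of~\ref{SS:count} show that no such argument exists for three points.

\begin{Prop}\label{P:cube}
For $m=n=20$ there are nonnegative integer margins $(R_i,C_i)$, $i=1,2,3$, whose
average $(R,C)$ has all entries equal to $1$, such that the polynomial
$T(R,C;W)^3-\prod_{i=1}^3T(R_i,C_i;W)$ has a negative coefficient.
\end{Prop}

\begin{proof}
We replace each vertex $v$ of the graph of the $3$-dimensional cube by a complete
bipartite graph $\Gamma_v$. It has two {\em inner} vertices $v',v''$ on one side,
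and three {\em outer} vertices $v_h$ on the other side, numbered by the edges $h$
of the cube at $v$. For each edge $h=uv$ of the cube we join $u_h$ to $v_h$ by an
{\em old} edge. The result is a $3$-regular bipartite graph $\Gamma$ with $20$
vertices on each side. We identify its two sides with the rows and the columns,
so that margins become functions on the vertices.

Our three margins are equal to $1$ at all the outer vertices. At $(v',v'')$ they
are equal to $(0,0)$, $(2,1)$, $(1,2)$ respectively. We compute the coefficient of
the product of $w_{jk}$ over all the edges of $\Gamma$. In a product of three
polynomials $T$, it counts the ordered partitions of the edges of $\Gamma$ into
three subgraphs with the prescribed degrees.

For $\prod T(R_i,C_i;W)$, the first subgraph consists of all the old edges. The
second one can be chosen in $3$ ways in each $\Gamma_v$, and it determines the
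third one. So the coefficient is $3^8=6561$.

For $T(R,C;W)^3$ we count the proper edge colorings of $\Gamma$ with three
colors. Each color covers two outer vertices of $\Gamma_v$ from the inside, so it
occurs on exactly one old edge at $\Gamma_v$. Thus we get a proper edge coloring
of the cube. Conversely, any such coloring extends to each $\Gamma_v$ in $2$ ways,
as a row extends to a Latin square of order $3$. The cube has $9$ perfect
matchings. For three of them the complement is a union of two $4$-cycles, and for
the other six it is an $8$-cycle. Hence the cube has $3\cdot4+6\cdot2=24$
colorings, and the coefficient is $24\cdot2^8=6144<6561$.
\end{proof}

\end{document}
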